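# Chentsov's theorem without locality or continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ay, Jost, Lê and Schwachhöfer characterized the Fisher metric and the Amari–Chentsov tensor among the *local, continuous* tensor fields that are invariant under sufficient statistics. They later extended this to all degrees. We drop continuity, replace locality by compatibility with submodels, and classify the resulting $n$-tensors on $k$-integrable models for every integer $n\ge1$ and every real $k\ge1$. All of them are the classical ones exactly when $k\notin\{1,\dots,n\}$. At the critical exponents there are additional tensors, which we describe completely; none of them is Borel. In particular, up to scale, the Fisher metric is the only nonnegative invariant quadratic form on 2-integrable statistical models that is compatible with submodels. No regularity assumption is needed. The same statement for finite sample spaces alone is false.

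## 1. Introduction

### 1.1. Setting

Fix a real number $k\ge1$ and an integer $n\ge1$. Following [1, Definition 2.4], a *$k$-integrable model* is an $L^1$-continuous family $p(x)=\bar p(x,\cdot)\mu$ of nonzero finite measures on a measurable space $\Omega$. The parameter $x$ ranges over a smooth metrizable Banach manifold $M$, the density $\bar p$ is positive, and:

* **(M1)** for $\mu$-almost every $\omega$, the function $\log\bar p(\cdot,\omega)$ is continuously Gâteaux differentiable;
* **(M2)** for $v\in T_xM$, the *score* $\ell_v=\partial_v\log\bar p(x,\cdot)$ lies in $L^k(p(x))$, and its norm is a continuous function on $TM$.

In [1], (M2) is stated along continuous vector fields. This is equivalent: a convergent sequence of tangent vectors with distinct base points can be interpolated by a continuous vector field, and continuity within one tangent space follows from (M1) and the closed graph theorem.

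As in [1], the choice of the reference measure $\mu$ is immaterial. The pullback of a model by a smooth map is a model. A model is *statistical* if every $p(x)$ is a probability measure; its scores then have mean zero. A measurable map $\kappa:\Omega\to\Omega'$ is *sufficient* if there is a factorization $\bar p(x,\cdot)=(g_x\circ\kappa)\,h$ almost everywhere for each $x$, with $h$ independent of $x$.

**Definition.** A *natural $n$-tensor* assigns to each $k$-integrable model $p$ and each $x\in M$ an $n$-linear form $T^p_x$ on $T_xM$, such that:

* **(N)** $T^{p\circ\iota}=\iota^*T^p$ for every smooth embedding $\iota:N\to M$;
* **(S)** $T^{\kappa_*p}=T^p$ whenever $\kappa$ is sufficient for $p$ and $\kappa_*p$ is a model.

We assume no symmetry, continuity, boundedness or measurability. The same definition applies to the class of statistical models. One may also restrict throughout to finite-dimensional $M$, or to standard Borel $\Omega$; the proofs are unchanged.

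Let $\Pi$ be the set of partitions of $\{1,\dots,n\}$ whose blocks have at most $k$ elements. Write $a=p(x)(\Omega)$. We call $T$ *classical* if
$$
T^p_x(v_1,\dots,v_n)=\sum_{\pi\in\Pi}c_\pi(a)\prod_{B\in\pi}\int\prod_{i\in B}\ell_{v_i}\,dp(x) \tag{1}
$$
for some functions $c_\pi$. On statistical models, partitions with a singleton block contribute nothing. In degrees $2$ and $3$ this leaves the multiples of the Fisher metric $g^F$ and of the Amari–Chentsov tensor $T^{AC}$.

### 1.2. Previously known results

Chentsov [3] and Campbell [4] treated continuous tensor fields on finite sample spaces.

The Main Theorem of [1] treats general sample spaces, for symmetric tensors of degree $n\le3$. It shows that (S) implies (1), with continuous $c_\pi$, under three hypotheses:

1. $T$ is local: $T^p_x(v_1,\dots,v_n)=\tilde T_{p(x)}(\ell_{v_1},\dots,\ell_{v_n})$;
2. each $\tilde T_\mu$ is a continuous multilinear form on $L^n(\mu)$;
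3. each $T^p$ is a continuous tensor field on $M$.

Hypothesis 1 immediately implies (N).

The most general classification I know of is that of Schwachhöfer, Ay, Jost and Lê [2]. It is formulated with congruent Markov kernels and gives (1) for all $n$ and $k$, again for local, continuous tensor fields.

Other results change the invariance requirement while keeping regularity assumptions. Lê [5] uses monotonicity under statistics, together with locality and a strong continuity condition. Bauer, Bruveris and Michor [6] treat smooth diffeomorphism-invariant metrics on smooth densities. Dowty [7] treats exponential families, and Nagaoka [8] gives a cotangent version on finite sample spaces.

### 1.3. New results

Let $bv$ be the space of real sequences $(s_j)_{j\ge0}$ with $\sum_j|s_{j+1}-s_j|<\infty$, and form the algebraic quotient
$$Q=bv/\ell^1 .$$
Constant sequences give an inclusion $\mathbb R\subset Q$, and $Q=\mathbb R\oplus Q^0$, where $Q^0$ is the kernel of $\lim:Q\to\mathbb R$. The space $Q^0$ is infinite-dimensional, since the classes of $((j+1)^{-\alpha})_j$, $0<\alpha\le1$, are linearly independent.

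For an integrable random variable $Y$, define the *generalized expectation*
$$
\mathcal E(Y)=\text{the class of }\big(E[\,Y;\ |Y|\le 2^{jk}\,]\big)_{j\ge0}\ \in Q .
$$
For $X_1,\dots,X_b\in L^k$, define a space $Q_b$ and a *moment* $m_b(X)\in Q_b$ by
$$
\begin{aligned}
&Q_b=\mathbb R, && m_b(X)=E[X_1\cdots X_b] && \text{if } b<k,\\
&Q_b=Q, && m_b(X)=\mathcal E(X_1\cdots X_b) && \text{if } b=k,\\
&Q_b=\{0\}, && m_b(X)=0 && \text{if } b>k.
\end{aligned}
$$
Put $Q_1^0=\{0\}$ if $k>1$, and $Q_1^0=Q^0$ if $k=1$. Write $X_B=(X_i)_{i\in B}$.

**Theorem A (classification).** *The natural $n$-tensors on $k$-integrable models are exactly*
$$
T^p_x(v_1,\dots,v_n)=\sum_{\pi\in\Pi}\Theta_{\pi,a}\Big(\big(m_{|B|}(X_B)\big)_{B\in\pi}\Big),\qquad X_i=\ell_{v_i}. \tag{2}
$$
*Here the moments are taken under $p(x)/a$, and the $\Theta_{\pi,a}$, $a>0$, are arbitrary real multilinear forms on $\prod_{B\in\pi}Q_{|B|}$. They are uniquely determined by $T$. On statistical models the same holds with $a=1$ and with $Q_1$ replaced by $Q_1^0$.*

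**Theorem B (automatic regularity).** *Let $T$ be a natural $n$-tensor on all $k$-integrable models, or on the statistical ones.*

* **(a)** *If $k\notin\{1,\dots,n\}$, in particular if $k>n$, then $T$ is classical.*
* **(b)** *For every $k$, there is a classical tensor that agrees with $T$ whenever all the scores satisfy $E[|\ell_{v_i}|^k\log^+|\ell_{v_i}|]<\infty$.*
* **(c)** *If the components of $T^p$ are Borel functions for every model with $M=\mathbb R^{n+1}$, then $T$ is classical. A classical tensor is continuous on every model if and only if its coefficients $c_\pi$ are continuous.*
* **(d)** *If $n=2$, $k>1$ and $T(v,v)\ge0$ for all $v$, then $T$ is classical.*

*Conversely, non-classical natural $n$-tensors exist on the class of all $k$-integrable models for every $k\in\{1,\dots,n\}$. For $k=n$ they also exist on statistical models.*

Part (c) contains the Main Theorem of [1], in every degree. Hypothesis 1 is weakened to (N), hypothesis 2 is deleted, and hypothesis 3 is weakened to measurability. Parts (a) and (d) need no regularity at all, and they give the following.

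**Corollary.** *On statistical models:*

* *every nonnegative natural 2-tensor on 2-integrable models is a constant multiple of $g^F$;*
* *for $k>2$, every natural 2-tensor on $k$-integrable models is a constant multiple of $g^F$;*
* *for $k>3$, every natural 3-tensor on $k$-integrable models is a constant multiple of $T^{AC}$.*

*The last two statements fail for $k=2$ and $k=3$, respectively.*

For atomless models on standard Borel spaces, we can also remove locality and all continuity assumptions from Lê's theorem [5].

**Theorem C (monotone metrics).** *Let $T$ assign symmetric bilinear forms to the 2-integrable statistical models on standard Borel spaces. Assume (N), and assume $T^{\kappa_*p}(v,v)\le T^p(v,v)$ for every statistic $\kappa$ such that $\kappa_*p$ is a model. Then there is $c\ge0$ such that $0\le T\le c\,g^F$ on all models, and $T=c\,g^F$ on all models whose measures are atomless.*

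### 1.4. Method and credit

The proofs in [1, 2, 5] pass from finite sample spaces to general ones by approximation. Without continuity this is impossible, and the finite case is false (Section 8). We use instead an exact identity that involves countably many copies of the sample space (Lemma 2).

The linear case $n=1$ of our algebraic result, Theorem 4, is essentially known from work of Kwapień [9] and Figiel–Kalton [10] on rearrangement-invariant linear functionals. Describing such functionals by shift-invariant functionals on dyadic sequences is an idea of Pietsch; see [11]. The telescoping in Lemma 2 is a dual form of Hyers' argument [12] for the stability of Cauchy's equation. Indexing invariant tensors by partitions follows [2]. None of these results is assumed below.

## 2. The generalized expectation

**Lemma 1.** *Let $Y\in L^1$.*

1. *If $Z\in L^k$ and $Z\ge|Y|^{1/k}$, then $\mathcal E(Y)$ is the class of $(E[Y;Z\le2^j])_j$.*
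2. *$\mathcal E$ is linear, depends only on the law of $Y$, and satisfies $\lim\mathcal E(Y)=EY$.*
3. *If $E[|Y|\log^+|Y|]<\infty$, then $\mathcal E(Y)=EY$. If $Y\ge0$ and $E[Y\log^+Y]=\infty$, then $\mathcal E(Y)\notin\mathbb R$.*

*Proof.* All the sequences involved have variation at most $E|Y|$. Put $W=|Y|^{1/k}$. Where $W>0$, the number of $j$ with $W\le2^j<Z$ is at most $1+\log_2(Z/W)\le2(Z/W)^k$. Hence
$$\sum_jE[\,|Y|;\ W\le 2^j<Z\,]\le2E Z^k<\infty,$$
which proves 1.

For linearity, use one $Z$ for all the variables in a linear relation. The rest of 2 is clear.

Finally, $EY-\mathcal E(Y)$ is the class of $(E[Y;|Y|>2^{jk}])_j$. The sum $\sum_jE[|Y|;|Y|>2^{jk}]$ is finite exactly when $E[|Y|\log^+|Y|]$ is finite. Together with 2, this proves 3. ∎

## 3. Additive functionals of measures

In this section $|x|=\max_i|x_i|$. Let $\mathcal M_b$ be the space of signed Borel measures $\nu$ on $\mathbb R^b$ with $\int(1+|x|^k)\,d|\nu|<\infty$. Put
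$$s_j(\nu)=\int_{|x|\le2^j}x_1\cdots x_b\,d\nu .$$
Define a linear map $m_b:\mathcal M_b\to Q_b$ by taking the limit of this sequence if $b<k$, its class in $Q$ if $b=k$, and $0$ if $b>k$. Then $m_b(X)=m_b(\operatorname{law}X)$; for $b=k$ this is Lemma 1 with $Z=|X|$.

If $\sigma$ is a finite signed measure on any measurable space and $F_1,\dots,F_b\in L^k(|\sigma|)$, write
$$[\sigma;F_1,\dots,F_b]=(F_1,\dots,F_b)_*\sigma\in\mathcal M_b .$$

**Lemma 2.** *Let $\Lambda:\mathcal M_b\to\mathbb R$ be additive. Suppose that, for every $\sigma$, the expression $\Lambda[\sigma;F_1,\dots,F_b]$ is additive in each $F_i$. Then $m_b(\nu)=0$ implies $\Lambda(\nu)=0$.*

*Proof.* Write $\nu\equiv\nu'$ for $\Lambda(\nu)=\Lambda(\nu')$.

*Step 1: a bounded factor can be moved into the measure.* Fix all the functions but one, and suppress them from the notation. The hypotheses give $[\sigma;0]\equiv0$ and $[\sigma;2F]\equiv[2\sigma;F]$. We claim that
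$$[\sigma;uF]\equiv[u\sigma;F]\qquad\text{for every bounded measurable }u. \tag{3}$$

After applying $\Lambda$, both sides are additive in $u$, so we may assume $0\le u<1$. Take the binary expansion of $u$:
$$u_0=u,\qquad 2u_j=d_{j+1}+u_{j+1},\qquad d_{j+1}\in\{0,1\},\quad 0\le u_{j+1}<1 .$$
Consider the measure
$$W=\sum_{j\ge0}[2^{-j}\sigma;u_jF]\in\mathcal M_b .$$
It is a *single* bracket, taken over the disjoint union of countably many copies of the underlying space. So we may apply the hypotheses to it as a whole, and no countable additivity of $\Lambda$ is involved. This gives
$$
W\equiv\sum_{j\ge0}[2^{-j-1}\sigma;2u_jF]
\equiv\sum_{j\ge0}[2^{-j-1}\sigma;d_{j+1}F]+\sum_{j\ge0}[2^{-j-1}\sigma;u_{j+1}F].
$$
Since $u=\sum_j2^{-j-1}d_{j+1}$, the first sum on the right equals the measure $[u\sigma;F]+[(1-u)\sigma;0]$. The second equals $W-[\sigma;uF]$. Cancelling the real number $\Lambda(W)$ proves (3).

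*Step 2: reduction to sequences.* Put $w=2^{k-b}$, and let $A$ be the space of sequences $(c_j)_{j\ge0}$ with $\sum_j|c_j|w^j<\infty$. For $c\in A$ put
$$\Delta(c)=\sum_{j\ge0}c_j2^{-jb}\,\delta_{(2^j,\dots,2^j)}\in\mathcal M_b .$$

Let $R(x)$ be the least $2^j$, $j\ge0$, with $|x|\le2^j$. Then $R\le1+2|x|$, so $R\in L^k(|\nu|)$. Apply (3) in each coordinate, with $u=x_i/R$:
$$
\nu=[\nu;x_1,\dots,x_b]\equiv[R^{-b}x_1\cdots x_b\,\nu;\ R,\dots,R]=\Delta(c).
$$
Here $c_j=s_j-s_{j-1}$, with $s_j=s_j(\nu)$ and $s_{-1}=0$. We have $c\in A$, because $\sum_j|c_j|w^j\le\int R^k\,d|\nu|$.

Let $S$ be the right shift of sequences; it preserves $A$. For every $e\in A$,
$$\Delta(Se)=[2^{-b}\Delta(e);2x_1,\dots,2x_b]\equiv\Delta(e).$$
Since $c=s-Ss$, it follows that $\nu\equiv0$ as soon as $s\in A$.

*Step 3: if $m_b(\nu)=0$, then $s\in A$.*

* If $b>k$, then $w<1$, and $\sum_j|s_j|w^j\le\sum_l|c_l|\sum_{j\ge l}w^j=(1-w)^{-1}\sum_l|c_l|w^l$.
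* If $b<k$, then $w>1$ and $s_j=-\sum_{l>j}c_l$. Hence $\sum_j|s_j|w^j\le(w-1)^{-1}\sum_l|c_l|w^l$.
* If $b=k$, then $A=\ell^1$, and $s\in\ell^1$ is the definition of $m_b(\nu)=0$. ∎

**Lemma 3.** *Every $q\in Q_b$ equals $m_b(\nu)$ for positive measures $\nu\in\mathcal M_b$ of arbitrarily small mass. If $b\ge2$, or if $b=1$ and $q\in Q_1^0$, we can also arrange $\int x\,d\nu=0$.*

*Proof.* The case $b>k$ is trivial. If $b<k$, take $c=(q,0,0,\dots)$. If $b=k$, take $c=s-Ss$, where $s$ represents $q$.

Shifting a $bv$ sequence changes it by an element of $\ell^1$. So in both cases $m_b(\Delta(S^Nc))=q$ for all $N$, and the total variation of $\Delta(S^Nc)$ tends to $0$. For each negative atom, change the sign of both its weight and its first coordinate. This gives a positive measure with the same $s_j$.

If $b\ge2$, atoms on the coordinate axes do not affect the $s_j$. Adding such atoms, of small mass and suitably placed, makes $\int x\,d\nu=0$. If $b=1$ and $q\in Q_1^0$, then $\int x\,d\nu=\lim s_j=0$ already. ∎

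## 4. Law-invariant multilinear forms

A *law-invariant $n$-form* is a real function $t(X)$ of the joint law of $X=(X_1,\dots,X_n)$, $X_i\in L^k$, that is $n$-linear on every probability space. It suffices to check multilinearity on Euclidean spaces with Borel probability measures, since a linear relation involves only finitely many variables.

**Theorem 4.** *The law-invariant $n$-forms are exactly*
$$t(X)=\sum_{\pi\in\Pi}\Theta_\pi\big((m_{|B|}(X_B))_{B\in\pi}\big), \tag{4}$$
*with uniquely determined multilinear forms $\Theta_\pi$ on $\prod_{B\in\pi}Q_{|B|}$. For forms defined only on centred variables, the same holds with $Q_1^0$ in place of $Q_1$.*

*Proof.* By Lemma 1, each expression (4) is a law-invariant form. Since $Q_b=\{0\}$ for $b>k$, we may let $\pi$ range over all partitions.

Let $\pi=\{B_1,\dots,B_r\}$. Call $X$ *$\pi$-separated* if there are disjoint events $A_1,\dots,A_r$ such that $X_i=0$ outside $A_l$ for all $i\in B_l$. Say that $t$ *vanishes on $\pi$* if it vanishes on all $\pi$-separated tuples. If a block $B$ meets two blocks of $\pi'$, then $\prod_{i\in B}X_i=0$ for every $\pi'$-separated $X$. Thus
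$$\text{the $\pi$-term of (4) vanishes on $\pi'$ unless $\pi$ refines $\pi'$.} \tag{5}$$

**Claim.** If $t$ vanishes on all strict refinements of $\pi$, then on $\pi$-separated tuples it agrees with a $\pi$-term of the form in (4).

To prove this, let $X$ be $\pi$-separated and put $\nu_l=(X_{B_l})_*(P|_{A_l})$. These measures determine the law of $X$, so we may write $t(X)=t_\pi(\nu_1,\dots,\nu_r)$. This defines $t_\pi$ for all positive $\nu_l\in\mathcal M_{|B_l|}$ whose masses sum to at most $1$. Note that $m_{|B_l|}(X_{B_l})=m_{|B_l|}(\nu_l)$.

*The function $t_\pi$ is additive in each argument.* Suppose $\nu_1=\nu'+\nu''$. Realize this by a splitting $A_1=A'\sqcup A''$. Substitute $X_i=X_i1_{A'}+X_i1_{A''}$ for $i\in B_1$, and expand $t(X)$. Each mixed term is separated for a strict refinement of $\pi$, so it vanishes. The two remaining terms are $t_\pi(\nu',\nu_2,\dots)$ and $t_\pi(\nu'',\nu_2,\dots)$.

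Extend $t_\pi$ to all positive measures by $N^rt_\pi(\nu_1/N,\dots,\nu_r/N)$, with $N$ a large integer. By additivity, this does not depend on $N$. Then extend to signed measures by taking differences. The extension is additive in each argument.

*In each argument, $t_\pi$ satisfies the hypothesis of Lemma 2.* Suppose first that $\sigma$ and the other arguments are positive and of small mass. Form the disjoint union of their measure spaces, and add one point carrying the remaining mass. The hypothesis is then the multilinearity of $t$ on this probability space. The general case follows by additivity.

By Lemma 2, and because each $m_b$ is onto by Lemma 3,
$$t_\pi(\nu_1,\dots,\nu_r)=\Theta_\pi\big(m_{|B_1|}(\nu_1),\dots,m_{|B_r|}(\nu_r)\big),$$
where $\Theta_\pi$ is additive in each argument. By Lemma 3, every tuple of arguments of $\Theta_\pi$ comes from a $\pi$-separated $X$. Multiplying one $X_i$, $i\in B_l$, by a real number multiplies both $t(X)$ and the $l$-th argument by that number. So $\Theta_\pi$ is multilinear, and the Claim is proved.

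*Existence.* List the partitions in order of non-increasing number of blocks. Suppose $t$ vanishes on all partitions before $\pi$. These include the strict refinements of $\pi$, so the Claim provides a $\pi$-term. Subtract it from $t$. The difference vanishes on $\pi$, and by (5) it still vanishes on all earlier partitions. At the end of the list, the remainder vanishes on the one-block partition. Every $X$ is separated for that partition, so the remainder is zero.

*Uniqueness.* Suppose (4) is identically zero, and let $\pi$ be the first partition with $\Theta_\pi\ne0$. By (5), only the $\pi$-term contributes on $\pi$-separated tuples. Lemma 3 then gives $\Theta_\pi=0$, a contradiction.

*Centred variables.* Apply the existence statement to the form $t(X_1-EX_1,\dots,X_n-EX_n)$, and note that $m_1$ maps centred variables into $Q_1^0$. Uniqueness follows as before, using the second statement of Lemma 3. ∎

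## 5. Locality is automatic

### 5.1. Roots of densities and standard models

Put $\xi(x)=\bar p(x,\cdot)^{1/k}$, so that $\partial_v\xi=\xi\,\ell_v/k$ pointwise.

**Lemma 5.** *For a model, the maps $x\mapsto\xi(x)$ and $v\mapsto\partial_v\xi$ are continuous into $L^k(\mu)$. If $M$ is open in $\mathbb R^d$, a positive density satisfying (M1) defines a model if and only if $\xi:M\to L^k(\mu)$ is $C^1$.*

*Proof.* Continuity of $\xi$ follows from $|\xi(x)-\xi(y)|^k\le|\bar p(x)-\bar p(y)|$. If $v_j\to v$, then $\partial_{v_j}\xi\to\partial_v\xi$ almost everywhere by (M1), and the $L^k(\mu)$-norms converge by (M2). The Riesz–Scheffé theorem gives convergence in $L^k(\mu)$.

For $M$ open in $\mathbb R^d$ and small $v$, the pointwise identity $\xi(x+v)-\xi(x)=\int_0^1\partial_v\xi(x+uv)\,du$ therefore holds as an $L^k$-valued integral. So $\xi$ is $C^1$.

Conversely, if $\xi$ is $C^1$, its derivative in each direction agrees almost everywhere with the pointwise derivative. This gives (M2). Also, $\xi^k$ is $L^1$-continuous. ∎

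For $M$ open in $\mathbb R^d$, the total mass $\int\xi^k\,d\mu$ is a positive $C^1$ function. Indeed, $\|\cdot\|_k^k$ is $C^1$ on $L^k$ for $k>1$, and the mass is linear in $\xi$ for $k=1$. By Lemma 5, dividing a model by its total mass gives a statistical model, which we call its *normalization*.

Let $\rho(u)=1+\frac12\sin2u$. Given $a>0$, a probability space $(\Omega,P)$ and $X\in L^k(P)^d$, define the *standard model*
$$p_{a,X}(s)=a\,\rho(s\cdot X)\,P,\qquad s\in\mathbb R^d .$$
Since $\frac12\le\rho\le\frac32$ and $|\rho'|\le1$, dominated convergence shows that this is a model. At $s=0$ its measure is $aP$ and its scores are $\ell_v=v\cdot X$.

When working with statistical models, we take $a=1$ and $X$ centred, and we normalize. This changes neither the measure nor the scores at $s=0$.

### 5.2. Locality

**Proposition 6.** *If $T$ satisfies (N), then $T^p_x(v_1,\dots,v_n)$ depends only on the measure space $(\Omega,p(x))$ and on the scores $\ell_{v_1},\dots,\ell_{v_n}$. It is given by an $n$-linear form on $L^k(p(x))$, or on its centred subspace in the statistical case.*

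*Proof. Step 1: reduction to a ball in $\mathbb R^n$.* In a chart at $x$, put $\gamma(s)=x+\sum_is_iv_i$ for $s$ in a small ball $U\subset\mathbb R^n$ about $0$. Let $\hat p(y,s)=p(y)$ on $M\times\mathbb R^n$.

For $\lambda\ne0$, the map $s\mapsto(\gamma(s),\lambda s)$ is an embedding, and it pulls $\hat p$ back to $p\circ\gamma$. Hence
$$T^{\hat p}_{(x,0)}\big((v_1,\lambda e_1),\dots,(v_n,\lambda e_n)\big)=T^{p\circ\gamma}_0(e_1,\dots,e_n).$$
The left side is a polynomial in $\lambda$, so the identity also holds at $\lambda=0$. There the left side equals $T^p_x(v_1,\dots,v_n)$, by (N) for the embedding $y\mapsto(y,0)$.

*Step 2: two tangent models lie in a common model.* Let $p,q$ be models on $U$ with $p(0)=q(0)$ and with the same scores at $0$. Use $\mu=p(0)$ as reference measure, and put $h=\xi_q-\xi_p$. Then $h$ is $C^1$, with $h(0)=0$ and $dh(0)=0$. This holds both in $L^k(\mu)$ and pointwise for almost every $\omega$.

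Choose a smooth function $\psi:[0,\infty)\to[0,1]$ with compact support in $(0,\infty)$ and with $\psi=1$ on $[1,2]$. Using Euclidean norms, define $\chi(s,y)=\psi(|y|/|s|)$ for $s\neq 0$, and $\chi(0,y)=0$. Away from the origin, $\chi$ is smooth and homogeneous of degree $0$, so $|d\chi|\le C/|(s,y)|$. On $U\times\mathbb R^n$ put
$$\xi(s,y)=\xi_p(s)+\chi(s,y)\,h(s).$$

This function is positive, being a convex combination of $\xi_p(s)$ and $\xi_q(s)$. Since $h(s)=o(|s|)$ and $dh(s)=o(1)$, the differential $d(\chi h)=h\,d\chi+\chi\,dh$ tends to $0$ at the origin, and $\chi h$ has derivative $0$ there. So $\xi$ is $C^1$, both in $L^k(\mu)$ and for almost every $\omega$. By Lemma 5, $\tilde p=\xi^k\mu$ is a model. In the statistical case we normalize it.

The embedding $s\mapsto(s,\lambda s)$ pulls $\tilde p$ back to $p$ for $\lambda=0$, and to $q$ for every $\lambda\in[1,2]$. The polynomial
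$$\lambda\mapsto T^{\tilde p}_{(0,0)}\big((e_1,\lambda e_1),\dots,(e_n,\lambda e_n)\big)$$
is therefore constant on $[1,2]$, hence constant. This gives $T^p_0(e_1,\dots,e_n)=T^q_0(e_1,\dots,e_n)$.

Steps 1 and 2 prove the first assertion. The second follows because any finite family of admissible functions, together with its linear combinations, occurs as scores at $s=0$ of one standard model. ∎

### 5.3. Proof of Theorem A

Let $T$ be natural, and put
$$t_a(X)=T^{p_{a,X}}_0(e_1,\dots,e_n).$$
By Proposition 6, $t_a$ is multilinear on each probability space, and $T^p_x(v_1,\dots,v_n)=t_a(\ell_{v_1},\dots,\ell_{v_n})$, computed under $P=p(x)/a$.

The statistic $X:\Omega\to\mathbb R^n$ is sufficient for $p_{a,X}$. It maps this model to the standard model of the coordinate functions on $(\mathbb R^n,\operatorname{law}X)$. By (S), $t_a$ is law-invariant. Theorem 4 now gives (2) and the uniqueness statement.

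Conversely, (2) clearly satisfies (N). To check (S), let $\kappa$ be sufficient, let $p'=\kappa_*p$ be a model, and fix $x_0$. For each $x$, the density $dp(x)/dp(x_0)$ is almost everywhere a measurable function of $\kappa$. Consequently
$$\frac{dp(x)}{dp(x_0)}=\frac{dp'(x)}{dp'(x_0)}\circ\kappa\qquad\text{a.e.}$$
Take difference quotients along a sequence of points on a curve with velocity $v$ at $x_0$. This gives $\ell_v=\ell'_v\circ\kappa$ almost everywhere. So the two models have the same total mass and the same joint laws of scores, and (2) satisfies (S). ∎

## 6. Proof of Theorem B

The classical tensors are those for which each $\Theta_{\pi,a}$ is a multiple of $(q_B)_B\mapsto\prod_B\lim q_B$, where $\lim$ is the identity on $\mathbb R$. We keep the notation $t_a$ from Section 5.3.

**(a)** If $k\notin\{1,\dots,n\}$, no block has size $k$. So every $Q_{|B|}$ in (2) is $\mathbb R$.

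**(b)** If $|B|=k$, then $|\prod_{i\in B}X_i|\le\max_i|X_i|^k$. Under the hypothesis, Lemma 1 shows that all moments in (2) are ordinary expectations. On real arguments, each $\Theta_{\pi,a}$ is a multiple of the product.

**(c)** Fix $a$. We show that $t_a$ is a bounded multilinear form on $L^k[0,1]$, or on its centred subspace in the statistical case. This suffices. By (b), $t_a$ agrees with a continuous classical form on bounded functions, which are dense, and every law on $\mathbb R^n$ is realized on $[0,1]$.

The argument is of Steinhaus type. For $1\le i\le n$ and $j\ge1$, let $\varepsilon_{ij}(u)$ be binary digits of $u\in[0,1)$, in distinct positions for distinct pairs $(i,j)$. Choose smooth compactly supported functions $\varphi_{ij}:\mathbb R\to[0,1]$ that agree with $\varepsilon_{ij}$ on $[0,1)$ outside a set of measure at most $2^{-n-2-j}/n$.

Suppose $t_a$ is unbounded. Then there are $f_{ij}\in L^k[0,1]$, centred in the statistical case, with
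$$\sum_{i,j}(1+\|\varphi_{ij}'\|_\infty)\,\|f_{ij}\|_k<\infty,\qquad |t_a(f_{1j},\dots,f_{nj})|\ge j .$$
Put
$$F_i(u)=\sum_j\varphi_{ij}(u)f_{ij},\qquad G=\sum_{i,j}(1+\|\varphi'_{ij}\|_\infty)\,|f_{ij}|\in L^k[0,1],$$
and consider
$$p(s,u)=a\,\rho\Big(\sum_is_iF_i(u)\Big)\,d\omega,\qquad(s,u)\in\mathbb R^n\times\mathbb R .$$
Wherever $G(\omega)<\infty$, the density is $C^1$ in $(s,u)$, with derivatives bounded by a constant times $(1+|s|)G(\omega)$. By dominated convergence, $p$ is a model. In the statistical case we normalize it.

At $(0,u)$ the measure is $a\,d\omega$, and the score of $\partial/\partial s_i$ is $F_i(u)$. By hypothesis, the function
$$\Phi(u)=t_a(F_1(u),\dots,F_n(u))$$
is therefore Borel. For $C$ large enough, the set
$$D=\{u\in[0,1):\ |\Phi(u)|\le C,\ \ \varphi_{ij}(u)=\varepsilon_{ij}(u)\text{ for all }i,j\}$$
has measure greater than $1-2^{-n}$.

Fix $j$. The $2^n$ maps that flip a subset of the digits $\varepsilon_{1j},\dots,\varepsilon_{nj}$ preserve Lebesgue measure. So some orbit of these maps lies entirely in $D$. On that orbit, $F_i=g_i+\varepsilon_{ij}f_{ij}$ with fixed functions $g_i$. By multilinearity, the alternating sum of $\Phi$ over the orbit is $\pm t_a(f_{1j},\dots,f_{nj})$. Hence $j\le2^nC$ for every $j$, a contradiction.

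It remains to prove the statement about continuity. For $b\le k$,
$$\int\ell_{v_1}\cdots\ell_{v_b}\,dp(x)=k^b\int\xi^{k-b}\,\partial_{v_1}\xi\cdots\partial_{v_b}\xi\,d\mu .$$
This is continuous by Lemma 5 and Hölder's inequality. So continuous coefficients give a continuous tensor field.

The converse is vacuous on statistical models. On the class of all models, let $\pi=\{B_1,\dots,B_r\}\in\Pi$. Take disjoint events $A_l$ of positive probability, and put $X_i=1_{A_l}$ for $i\in B_l$. Continuity of $T$ on the model $(a,s)\mapsto p_{a,X}(s)$ shows that $a\mapsto t_a(X)$ is continuous. By (5), this function is a linear combination of the functions $a^{|\pi'|}c_{\pi'}(a)$ with $\pi'$ refining $\pi$. The coefficient for $\pi'=\pi$ is $\prod_lP(A_l)\ne0$. Induction from the finest partition shows that every $c_\pi$ is continuous.

**(d)** By (a), we may assume $k=2$. Theorem A gives
$$t_a(X_1,X_2)=\theta\big(\mathcal E(X_1X_2)\big)+c\,EX_1\,EX_2,$$
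where $\theta$ is a linear functional on $Q$ and $c$ is a constant, both depending on $a$.

Let $Y\ge0$ be integrable, and put $X=\varepsilon\sqrt Y$ with an independent fair sign $\varepsilon$. Then $X$ is centred, and $\theta(\mathcal E(Y))=t_a(X,X)\ge0$. So $\theta\circ\mathcal E$ is a positive linear functional on the Banach lattice $L^1[0,1]$, and such functionals are continuous. It equals $\theta(1)E$ on bounded functions, hence everywhere. Thus $T$ is classical.

**Non-classical tensors.** Let $k\in\{1,\dots,n\}$. Using a Hamel basis, choose a linear functional $\theta\ne0$ on $Q$ that vanishes on $\mathbb R$. By Theorem A,
$$T(v_1,\dots,v_n)=\theta\big(\mathcal E(\ell_{v_1}\cdots\ell_{v_k})\big)\prod_{i>k}E\ell_{v_i}$$
is natural. By the uniqueness statement of that theorem, it is not classical. For $k=n$ the same argument applies on statistical models, since $\theta$ does not vanish on $Q^0$. ∎

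## 7. Proof of Theorem C

Proposition 6 uses only (N). It gives $T^p_x(v,v)=q_{p(x)}(\ell_v)$, where $q_P$ is a quadratic form on the centred functions in $L^2(P)$.

Monotonicity under a constant statistic gives $q_P\ge0$. Monotonicity applied to standard models gives
$$q_P(X'\circ\kappa)\ge q_{\kappa_*P}(X'). \tag{6}$$

Regard $X$ as a function on $\Omega\times[0,1]$, and put $\hat q(X)=q_{P\otimes\mathrm{Leb}}(X)$. Suppose $X$ on $\Omega$ and $X'$ on $\Omega'$ have the same law. Then there is a measure-preserving map $\kappa:\Omega\times[0,1]\to\Omega'\times[0,1]$ with $X'\circ\kappa=X$ almost surely. It is obtained by using the uniform coordinate to sample from the conditional distribution on $\Omega'\times[0,1]$ given $X'=X(\omega)$; this is the transfer theorem [13, Theorem 6.10]. There is also such a map in the other direction. By (6), $\hat q(X)=\hat q(X')$.

The polarization of $\hat q$ is therefore a nonnegative law-invariant bilinear form on centred variables. By Theorem 4 and the proof of Theorem B(d), $\hat q(X)=c\,EX^2$ for a constant $c\ge0$.

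Apply (6) to the projection $\Omega\times[0,1]\to\Omega$. This gives $0\le q_P(X)\le c\,EX^2$. By the Cauchy–Schwarz inequality, $q_P$ is then continuous.

Finally, let $P$ be atomless, and let $X$ be centred and take finitely many values. Then $\Omega$ carries a uniform variable $U$ independent of $X$. Applying (6) to $\kappa=(X,U)$ gives $q_P(X)\ge c\,EX^2$. Such $X$ are dense, so $q_P(X)=c\,EX^2$ for all centred $X\in L^2(P)$. ∎

## 8. Sharpness and scope

**Infinite sample spaces are necessary.** Let $\alpha:\mathbb R\to\mathbb R$ be additive and nonzero, with $\alpha(1)=0$. On statistical models with finite sample space, put
$$\eta(v)=\sum_\omega\alpha(P\{\omega\})\,\ell_v(\omega)=\sum_y y\,\alpha\big(P(\ell_v=y)\big),\qquad P=p(x).$$
The first expression shows that $\eta$ is linear in $v$. The second shows that it depends only on the law of the score. So $g^F+\eta\otimes\eta$ satisfies (N) and (S) on finite sample spaces, and it is positive definite wherever $g^F$ is.

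On the Bernoulli model with parameter $u$, we have $\eta(\partial_u)=\alpha(u)/(u(1-u))$. This vanishes at rational $u$, but not identically. Hence $g^F+\eta\otimes\eta$ is not a multiple of $g^F$, and parts (a) and (d) of Theorem B fail for finite sample spaces alone.

**Condition (N) cannot be dropped.** On finite-dimensional models, $(\dim M)\,g^F$ is continuous, nonnegative and satisfies (S).

**The logarithmic condition is exact for the Fisher metric.** Let $n=k=2$, and suppose $E[\ell_v^2\log^+|\ell_v|]=\infty$. By Lemma 1, $\mathcal E(\ell_v^2)\notin\mathbb R$. So a linear functional $\theta$ on $Q$ with $\theta(1)=1$ can take any prescribed value at $\mathcal E(\ell_v^2)$. The corresponding natural tensor on statistical models equals $g^F$ on all scores in $L^2\log L$, but takes that prescribed value on $(v,v)$.

**Atomlessness is needed in Theorem C.** Take $g^F$ on models with purely atomic measures, and $2g^F$ on all other models. This assignment is local and continuous. It is monotone, because $g^F$ is monotone [5] and images of purely atomic measures are purely atomic. It violates (S), so it is also an example of the kind conjectured in the introduction of [5].

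**The later definition of a model.** In [2], a model is $k$-integrable if $p^{1/k}$ is a $C^1$ map into the Banach lattice of $k$-th roots of measures, and the measures $p(x)$ need not be equivalent. By Lemma 5, the standard models and the model in Section 6 are of this type. The gluing in Proposition 6 uses only convex combinations of $C^1$ maps into a Banach space. So the derivation of (2) from (N) and (S), and Theorem B(a)–(d), hold for that class with the same proofs.
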